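# A Counting Proof of the Area Threshold Bound for Counter Braids

Claude

*Autonomous unpublished manuscript*

**Abstract**—A counter braid (CB) stores the sizes of many network flows in shared counters, from which they are recovered by message passing (MP). Rosnes and Graell i Amat showed that the area threshold of a single-layer CB equals its potential threshold and is an upper bound on its Maxwell decoding threshold. In this paper, we give a short proof of this result. Above the area threshold, the flows that MP leaves unresolved outnumber the counters attached to them, so some guesses of the Maxwell decoder must stay free. This follows from a count at a single counter node and one concavity inequality. The same argument shows that the bound, when it is at most one, is tight for flow degree two and strict for every larger degree. Finally, we show that the bound does not extend to decoding by integer programming.

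## I. Introduction

Per-flow traffic measurement requires many counters in a small, fast memory. The counter braids (CBs) of Lu *et al.* [1] let each flow increment a few shared counters, and they recover the flow sizes by message passing (MP) on the resulting sparse graph. When MP stops, one can continue by guessing flow sizes and checking the guesses against the counters. This is the Maxwell decoder, introduced by Méasson, Montanari, and Urbanke [2] for low-density parity-check (LDPC) codes.

Rosnes and Graell i Amat [3] adapted this decoder to CBs. They showed that the area threshold equals the potential threshold of Yedla *et al.* [4], and that it is an upper bound on the Maxwell decoding threshold [3, Ths. 2 and 3]. They also conjectured that the bound is tight. Their proof, the only one known to us, passes to an equivalent graph and runs density evolution (DE) with three-valued messages. It makes guesses in infinitesimal batches, bounds the number of confirmations by a lemma from [2], and sums over the jumps of the fixed-point.

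In this paper, we do not follow the guessing process at all. We count unknowns and equations at the moment when MP stops. Such counts are classical for LDPC codes [2, Sec. V] and for random XORSAT [5], [6], where the count is exactly the trial entropy whose zero defines the area threshold. For CBs this identity is not available, and the count involves a correlation between upper and lower bounds that the scalar DE does not track. We replace the identity by two inequalities. The first removes the correlation and bounds the count by the trial entropy of an ordinary LDPC ensemble. The second compares that trial entropy with the one of the CB. No result of [2]–[4] is used.

The remainder of the paper is organized as follows. Section II describes CBs and MP decoding, and Section III treats the area and potential thresholds. Section IV proves the bound. Section V discusses integer programming, and Section VI concludes. Appendix A justifies describing the stopped MP decoder by the DE fixed-point, a step that [3] takes for granted. Appendix B contains the counterexample of Section V and is not needed for the bound.

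## II. Counter Braids

A single-layer CB is a bipartite graph with $m_0$ flow nodes, $m_1=\beta m_0$ counter nodes, and edge set $\mathcal E$. Each flow is joined to $k\ge2$ distinct counters, chosen uniformly and independently of the other flows. We write $\Gamma(\cdot)$ for neighborhoods and $\gamma=k/\beta$ for the average counter degree. The flow sizes $\phi(\mathsf f)\ge f_{\min}$ are i.i.d. and independent of the graph, and $\epsilon=\Pr(\phi(\mathsf f)>f_{\min})$. As in [3], counters do not overflow, so $\phi(\mathsf c)=\sum_{\mathsf f\in\Gamma(\mathsf c)}\phi(\mathsf f)$.

We use two standard facts about this graph as $m_0\to\infty$. Balls of fixed radius converge in distribution to those of the tree in which counters have Poisson$(\gamma)$ children, and their sizes have bounded second moments.

### A. Message Passing Decoder

The decoder of [1] starts from $\mu^{(0)}_{\mathsf f\to\mathsf c}=f_{\min}$ and computes

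$$
\psi^{(\ell)}_{\mathsf c\to\mathsf f}=\max\Big\{\phi(\mathsf c)-\sum_{\mathsf f'\in\Gamma(\mathsf c)\setminus\mathsf f}\mu^{(\ell-1)}_{\mathsf f'\to\mathsf c},\ f_{\min}\Big\},\qquad
\mu^{(\ell)}_{\mathsf f\to\mathsf c}=\begin{cases}\min_{\mathsf c'\in\Gamma(\mathsf f)\setminus\mathsf c}\psi^{(\ell)}_{\mathsf c'\to\mathsf f},&\ell\text{ odd},\\ \max_{\mathsf c'\in\Gamma(\mathsf f)\setminus\mathsf c}\psi^{(\ell)}_{\mathsf c'\to\mathsf f},&\ell\text{ even}.\end{cases}
$$

By induction, the messages are upper bounds on $\phi(\mathsf f)$ for odd $\ell$ and lower bounds for even $\ell$. Call a message *wrong* if it differs from $\phi(\mathsf f)$. The updates give the following rules, which underlie the DE of [1] (see also [7, Th. 1]).

- **R1.** A message from $\mathsf f$ to $\mathsf c$ is wrong if and only if the messages to $\mathsf f$ from its other $k-1$ counters are all wrong.
- **R2.** An upper bound from $\mathsf c$ to $\mathsf f$ is wrong if and only if another flow sent a wrong lower bound to $\mathsf c$.
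- **R3.** A lower bound from $\mathsf c$ to $\mathsf f$ is wrong if and only if $\phi(\mathsf f)>f_{\min}$ and another flow sent a wrong upper bound to $\mathsf c$.

These rules are monotone, and initially every flow with $\phi(\mathsf f)>f_{\min}$ sends wrong lower bounds. Hence the sets of wrong lower and upper bounds shrink to a final state.

In that state, we call the edge $(\mathsf f,\mathsf c)$ *low* if the lower bound from $\mathsf f$ to $\mathsf c$ is wrong, and *high* if the upper bound is wrong. An edge can be both. A flow is *resolved* if its best upper and lower bounds agree. We denote the set of unresolved flows by $V$.

## III. Asymptotic Analysis of Single-Layer Counter Braids

Let

$$
\sigma(z)=1-\mathrm e^{-\gamma z},\qquad \theta(z)=\sigma(z)^{k-1},\qquad g(z)=\sigma(\theta(z)).
$$

On the limiting tree, suppose that the lower bounds sent by the flows are wrong with probability $z$. By R1–R3, their next upper bounds are wrong with probability $\theta(z)$, and their next lower bounds with probability

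$$
F(z)=\epsilon\,\theta(\theta(z))=\epsilon\,g(z)^{k-1}.
$$

Starting from $z=\epsilon$, the iterates of $F$ decrease to its largest fixed-point.

### A. Extrinsic Information Transfer Curve and Area Threshold

A point $x\in(0,1]$ is a fixed-point when $\epsilon$ equals $\epsilon(x)=x/g(x)^{k-1}$. Note that $\epsilon(1)>1$. The extended MP extrinsic information transfer curve is $(\epsilon(x),g(x)^k)$, and the area under it is the *trial entropy*

$$
P(x)=\int_0^x g(z)^k\epsilon'(z)\,\mathrm dz=k\int_0^x g(z)\,\mathrm dz-(k-1)xg(x). \tag{1}
$$

The second form follows from $g^k\epsilon'=g-(k-1)zg'$ and integration by parts.

**Definition 1 (Area Threshold [3]).** The area threshold is $\bar\epsilon=\epsilon(x^*)$, where $P(x^*)=0$ and $\epsilon(\cdot)$ does not take the value $\epsilon(x^*)$ on $(x^*,1]$.

**Lemma 1.** *For $k=2$, we have $\epsilon'>0$ on $(0,1]$. For $k\ge3$, the function $\epsilon'$ is negative near $0$, has at most one zero, and is positive after that zero.*

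*Proof:* The function $\nu(z)=z\sigma'(z)/\sigma(z)=\gamma z/(\mathrm e^{\gamma z}-1)$ decreases strictly from $1$. Therefore,

$$
x\epsilon'(x)/\epsilon(x)=1-(k-1)^2\nu(x)\nu(\theta(x))
$$

increases strictly from $1-(k-1)^2$. ∎

For $k=2$, it follows that $x^*=0$ and $\bar\epsilon=\epsilon(0^+)=\gamma^{-2}$. For $k\ge3$, we have $\epsilon(0^+)=\infty$, the point $x^*$ is the only positive zero of $P$, and $\epsilon'(x^*)>0$. In both cases,

$$
P<0\ \text{ on }(0,x^*),\qquad P>0\ \text{ and }\ \epsilon'>0\ \text{ on }(x^*,1]. \tag{2}
$$

### B. Potential Threshold

The potential function of [3], [4] is

$$
U(x;\epsilon)=xg(x)-\int_0^xg(z)\,\mathrm dz-\frac{\epsilon}{k}g(x)^k .
$$

The potential threshold $\epsilon^*_{\rm p}$ is the supremum of all $\epsilon\ge0$ for which $0$ is the only minimizer of $U(\cdot;\epsilon)$ on $[0,1]$. As in [3], both $\bar\epsilon$ and $\epsilon^*_{\rm p}$ may exceed one.

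**Theorem 1 ([3, Th. 2]).** $\bar\epsilon=\epsilon^*_{\rm p}$.

*Proof:* Put $\eta(x)=\epsilon(x)-P(x)/g(x)^k$. By (1), $kU(x;\epsilon)=g(x)^k(\eta(x)-\epsilon)$, so $\epsilon^*_{\rm p}=\inf_{(0,1]}\eta$. Since $\eta'=kPg'/g^{k+1}$, it follows from (2) that the infimum is $\eta(x^*)=\epsilon(x^*)$. For $k=2$, this is read as a limit at $0$, where $0\le P(x)/g(x)^2\le\epsilon(x)-\epsilon(0^+)\to0$. ∎

If $P<0$ on all of $(0,1]$, then Definition 1 gives no finite threshold. In that case $\epsilon^*_{\rm p}=\eta(1)>1$, and there is no bound to prove.

## IV. Maxwell Decoder

### A. Decoder and Threshold

The Maxwell decoder of [3] first runs MP until it stops. It then guesses an unknown flow, i.e., treats its size as a symbol, and propagates the consequences through the counter equations. This is repeated until every flow size is an affine function of the guesses. Two expressions for the same flow impose a linear condition on the guesses.

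Let $G$ be the number of guesses and $C$ the number of independent conditions, so that $G-C$ guesses stay free. Define

$$
h^{\rm Maxwell}(\epsilon)=\limsup_{m_0\to\infty}\frac{\mathbb E[G-C]}{m_0},\qquad
\epsilon_{\rm M}=\sup\{\epsilon\in[0,1]:h^{\rm Maxwell}(\epsilon)=0\}.
$$

This is the quantity bounded in [3, App. B], where every assignment of integers to the guesses that meets the conditions counts as a solution. We return to this point in Section V.

**Theorem 2 ([3, Th. 3]).** *For all $k\ge2$ and $\gamma>0$, we have $h^{\rm Maxwell}(\epsilon)>0$ whenever $\bar\epsilon<\epsilon\le1$. Hence $\epsilon_{\rm M}\le\bar\epsilon=\epsilon^*_{\rm p}$.*

Fix the resolved flows at their true sizes. The counter equations become a consistent linear system with $|V|$ unknowns and $|\Gamma(V)|$ equations. Every real solution satisfies all the relations that the decoder derives. It is therefore determined by its values at the guessed flows, and these values meet the conditions. Comparing dimensions gives

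$$
G-C\ \ge\ |V|-|\Gamma(V)|. \tag{3}
$$

This holds for every guessing strategy. It also holds if MP is cut off before it stops, since fewer flows are then fixed.

### B. Counting Unknowns and Equations

**Lemma 2.** *Suppose that $\epsilon=\epsilon(x)\le1$ and $\epsilon'(x)>0$, and put $u=\theta(x)$. Mark each edge by whether it is low and whether it is high. As $m_0\to\infty$, the marks at a uniformly chosen counter converge in distribution to a Poisson$(\gamma)$ number of i.i.d. marks, each low with probability $x$ and high with probability $u$.*

By Lemma 1, $x$ is the largest fixed-point of $F$. Thus Lemma 2 is ordinary DE if the number of iterations tends to infinity after $m_0$ does. Appendix A proves it for the decoder that runs until it stops.

Write $\mathrm{Po}_t(d)=\mathrm e^{-t}t^d/d!$, and define

$$
P_0(u)=k\int_0^u\sigma(z)\,\mathrm dz-(k-1)u\sigma(u)=\frac1\gamma\sum_{d\ge2}(d-k)\,\mathrm{Po}_{\gamma u}(d). \tag{4}
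$$

Both expressions equal $u\sigma(u)-k\big(\sigma(u)/\gamma-u\mathrm e^{-\gamma u}\big)$. The function $P_0$ is the trial entropy of the LDPC ensemble with the same graph.

**Lemma 3.** *Under the assumptions of Lemma 2, if $P_0(u)>0$, then $h^{\rm Maxwell}(\epsilon)>0$.*

*Proof:* Call an edge *active* if it is low or high. Call a counter *stuck* if it has two distinct edges, one low and the other high.

A flow $\mathsf f$ is unresolved when its $k$ incoming lower bounds are all wrong or its $k$ incoming upper bounds are all wrong. Fix $\mathsf c\in\Gamma(\mathsf f)$. By R1–R3, the first case means that $(\mathsf f,\mathsf c)$ is low and another edge at $\mathsf c$ is high. The second means that $(\mathsf f,\mathsf c)$ is high and another edge at $\mathsf c$ is low. Every active edge at a stuck counter belongs to such a pair. Hence $\mathsf f\in V$ if and only if $(\mathsf f,\mathsf c)$ is active and $\mathsf c$ is stuck.

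Let $d(\mathsf c)$ be the number of active edges at $\mathsf c$. Counting the $k|V|$ edges of $V$ at the counters gives

$$
|V|-|\Gamma(V)|=\frac1k\sum_{\mathsf c\ \rm stuck}\big(d(\mathsf c)-k\big). \tag{5}
$$

In the limit of Lemma 2, an edge is active with some probability $v\ge u$, so $d(\mathsf c)$ is Poisson$(\gamma v)$. Let $\pi_d$ be the probability that a counter with $d$ active edges is stuck. Then $\pi_0=\pi_1=0<\pi_2\le\pi_3\le\cdots$, because adding an edge to a stuck counter leaves it stuck. The weights

$$
w_d=\pi_d\,\frac{\mathrm{Po}_{\gamma v}(d)}{\mathrm{Po}_{\gamma u}(d)}=\pi_d\,\mathrm e^{-\gamma(v-u)}(v/u)^d,\qquad d\ge2,
$$

are therefore positive and nondecreasing. In particular, $w_d(d-k)\ge w_k(d-k)$. The terms of (5) have bounded second moments, so (3) and (5) give

$$
h^{\rm Maxwell}(\epsilon)\ \ge\ \frac1\gamma\sum_{d\ge2}w_d\,(d-k)\,\mathrm{Po}_{\gamma u}(d)\ \ge\ w_kP_0(u)>0. \qquad ∎
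$$

### C. Comparison of the Trial Entropies

**Lemma 4.** *If $x>0$, $\epsilon(x)\le1$, and $u=\theta(x)$, then*

$$
\frac{P(x)}{x}<\frac{2P_0(u)}{u}.
$$

*Proof:* First, $x\le u$, since $u<x$ would give $x=\epsilon(x)\theta(u)\le\theta(x)=u$.

For $0<t\le1$, the ratio $\sigma(ts)/\sigma(s)$ is nondecreasing in $s$, since its logarithmic derivative is $(\nu(ts)-\nu(s))/s\ge0$. Hence

$$
\theta(tx)=u\Big(\frac{\sigma(tx)}{\sigma(x)}\Big)^{k-1}\le u\Big(\frac{\sigma(tu)}{\sigma(u)}\Big)^{k-1}=:\tau(t).
$$

As $\sigma$ is increasing and strictly concave,

$$
g(tx)\le\sigma(\tau(t))\le\sigma(tu)+\sigma'(tu)\big(\tau(t)-tu\big).
$$

The last inequality is strict for some $t$, because $\tau$ is not linear. Now integrate over $t\in[0,1]$. With $I=\int_0^1\sigma(tu)\,\mathrm dt$, we have

$$
\int_0^1\sigma'(tu)\tau(t)\,\mathrm dt=\frac{\sigma(u)}k,\qquad \int_0^1\sigma'(tu)\,tu\,\mathrm dt=\sigma(u)-I .
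$$

Thus $\frac1x\int_0^xg<2I-(1-\frac1k)\sigma(u)$. Since $g(x)=\sigma(u)$, (1) and (4) give

$$
P(x)/x<2kI-2(k-1)\sigma(u)=2P_0(u)/u. \qquad ∎
$$

*Proof of Theorem 2:* Let $\bar\epsilon<\epsilon\le1$. Since $\epsilon(1)>1$, we have $\epsilon=\epsilon(x)$ for some $x\in(x^*,1)$. By (2), $P(x)>0$ and $\epsilon'(x)>0$. Lemma 4 gives $P_0(\theta(x))>0$, and Lemma 3 gives $h^{\rm Maxwell}(\epsilon)>0$. ∎

The proof also decides when the bound is tight. For the decoder above, the equality conjectured in [3, Conj. 1] holds only for $k=2$.

**Corollary 1.** *Let $\bar\epsilon\le1$. Then $\epsilon_{\rm M}=\bar\epsilon$ for $k=2$, and $\epsilon_{\rm M}<\bar\epsilon$ for $k\ge3$.*

*Proof:* For $k=2$ and $\epsilon<\bar\epsilon$, the map $F$ has no positive fixed-point. The fraction of low edges then tends to zero, and so does $\mathbb E|V|/m_0$, by (5) and the description of $V$ preceding it. Since $G\le|V|$, we get $h^{\rm Maxwell}(\epsilon)=0$.

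For $k\ge3$, we have $\epsilon'(x^*)>0$, and Lemma 4 gives $P_0(\theta(x^*))>0$. By continuity, Lemma 3 applies at $x^*$ and at all $x$ slightly below it. ∎

## V. Discussion on Integer Programming

The simulations in [3] replace the guessing decoder by a search for integer solutions $z_{\mathsf f}\ge f_{\min}$ of the counter equations, and the two are treated there as equivalent. However, the search also imposes the inequalities on the guessed flows, which neither the proof in [3] nor ours does. The two decoders are in fact different, and Theorem 2 would be false if it were read as a statement about the search.

**Proposition 1.** *Let $k=10$ and $\gamma=14$, and let the flow sizes take values in $\{f_{\min},f_{\min}+1\}$. Then $\bar\epsilon<1$. Nevertheless, for every $\epsilon\in[0,1]$, with probability tending to one the true flow sizes are the only integer solution $z_{\mathsf f}\ge f_{\min}$ of the counter equations.*

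*Proof:* See Appendix B. ∎

## VI. Conclusion

We proved that the area threshold of a single-layer CB bounds its Maxwell decoding threshold by counting the unknowns and equations left by MP. The count is positive whenever an LDPC trial entropy is positive, and concavity shows that this is the case above the area threshold. The exact Maxwell decoding threshold for $k\ge3$ is not determined here.

## Appendix A: Proof of Lemma 2

General results of this kind are proved in [8]; we give a direct argument. The robust iteration and the thinning in Step 1 are adapted from Riordan's work on the $k$-core [9]. Steps 2 and 3 use a standard closure argument for sparse graphs.

For $Z\subseteq\mathcal E$, let $\Phi(Z)$ be the set of edges that carry wrong lower bounds two iterations after exactly the edges of $Z$ did. The map $\Phi$ is monotone, and the set of low edges is $Z_\infty=\bigcap_\ell\Phi^\ell(\mathcal E)$.

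Edges in these sets are directed from flow to counter, and all walks are nonbacktracking. Whether $e\in\Phi^r(Z)$ depends on $Z$ only through the *$r$-predecessors* of $e$. These are the first edges of the walks with $4r+1$ edges that end with $e$. By the Cauchy–Schwarz inequality, for any random set $H$ of nodes and fixed $n$,

$$
\mathbb E\big[\text{number of edges within distance $n$ of }H\big]=O\big(\sqrt{m_0\,\mathbb E|H|}\,\big). \tag{6}
$$

On the limiting tree, the marks at a counter after $2\ell+1$ iterations come from disjoint subtrees and are i.i.d. As $\ell\to\infty$, they decrease to marks with probabilities $x$ and $u$. It therefore suffices to show that

$$
\liminf_{m_0\to\infty}\mathbb E|Z_\infty|/|\mathcal E|\ge x. \tag{7}
$$

Indeed, (7) implies that, for large $\ell$, only a small fraction of the lower bounds become correct after iteration $2\ell$. By (6), the marks then change at only a small fraction of the counters.

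*Step 1: A robust iteration.* Take $p'<p<x$ with $\epsilon'>0$ on $[p',x]$. Then $F(z)>z$ on $[p',x)$, so $F^r(p)$ and $F^r(p')$ both tend to $x$ as $r\to\infty$. Define

$$
\Psi(Z)=\bigcap_{e\in\mathcal E}\Phi^r(Z\setminus\{e\}).
$$

On the tree, put each $r$-predecessor of the root edge in $Z$ independently with probability $z$. Let $F_r(z)$ be the probability that the root edge lies in $\Psi(Z)$.

Start with $z=p$ and delete each member of $Z$ independently with probability $1-p'/p$. If the root edge lies in $\Phi^r(Z)\setminus\Psi(Z)$, it depends on one particular member of $Z$, and so it is lost with at least this probability. Hence

$$
(1-p'/p)\big(F^r(p)-F_r(p)\big)\le F^r(p)-F^r(p')\to0,
$$

and we can fix $r$ with $F_r(p)\ge p$.

The sets $\Psi^j(\mathcal E)$ decrease with $j$. Their limiting densities $F_r^j(1)$ stay at least $p$, since $F_r$ is nondecreasing, and so these densities converge. Given $\delta>0$, we can thus choose $j$ such that $R=\Psi^j(\mathcal E)$ and $B=R\setminus\Psi(R)$ satisfy

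$$
\mathbb E|R|\ge(p-o(1))|\mathcal E|,\qquad \mathbb E|B|\le(\delta+o(1))|\mathcal E|.
$$

*Step 2: Small sets are sparse.* Put $n=4r$ and $\kappa=1/(8n+1)$. There is an $a>0$ such that, with probability $1-o(1)$, no set of $i$ nodes with $1\le i\le am_0$ spans $(1+\kappa)i$ or more edges. Indeed, for a constant $K$ and small $a$, the union bound over the sets and over the edges of their flows is

$$
\sum_{i=1}^{am_0}\binom{m_0+m_1}{i}2^{ki}\Big(\frac i{m_1}\Big)^{(1+\kappa)i}\le\sum_{i=1}^{am_0}\big(K(i/m_0)^\kappa\big)^i=o(1).
$$

*Step 3: Few further edges are lost.* Start with $Y=R$, and delete edges of $Y\setminus\Phi^r(Y)$ one at a time until there are none. The final set satisfies $Y\subseteq\Phi^r(Y)$, so it is contained in $Z_\infty$. A deleted edge outside $B$ lies in $\Psi(R)$, and therefore has at least two previously deleted $r$-predecessors.

We maintain a set $H$ of nodes such that *every deleted edge ends a walk of at most $n+1$ edges that starts in $H$*. Initially, $H$ consists of the $s\le|B|$ flow nodes of the edges in $B$. This takes care of the deleted edges in $B$.

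When an edge $e\notin B$ is deleted, take walks to $e$ from two previously deleted $r$-predecessors. Let $\mathsf v$ be the node at which their longest common final segment begins. If $\mathsf v\in H$, the property holds for $e$. Otherwise, use the property for the two predecessors to prolong both walks backward to $H$. Follow each walk back from $\mathsf v$ until it first meets $H$, and add $\mathsf v$ and all nodes passed to $H$. This restores the property.

Such an enlargement adds at most $4n$ nodes. Each new node lies on at least two of the edges just traversed, and one of these edges meets the old set $H$. So the number of edges spanned by $H$, minus $|H|$, grows by at least one.

After $2s$ enlargements, $H$ would have at most $s/\kappa$ nodes and span at least $|H|+s\ge(1+\kappa)|H|$ edges. If the conclusion of Step 2 holds and $|B|\le\kappa am_0$, this is impossible, and the process ends with $|H|\le|B|/\kappa$. (If $s=0$, nothing is deleted.) By Markov's inequality, these two conditions fail with probability $O(\delta)+o(1)$. Then (6) gives

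$$
\mathbb E|R\setminus Y|=\big(O(\sqrt\delta)+o(1)\big)m_0,
$$

with constants that do not depend on $\delta$. Letting $\delta\to0$ and then $p\to x$ proves (7). ∎

## Appendix B: Proof of Proposition 1

Here $g(1)>1-10^{-6}$. The function $1-g$ is decreasing, and its left Riemann sum with step $1/70$ gives $\int_0^1(1-g)<0.099$. Hence

$$
\eta(1)\le10\,g(1)^{-10}\int_0^1(1-g)<1<\epsilon(1).
$$

So $P(1)>0$, the area threshold exists, and $\bar\epsilon\le\eta(1)<1$.

A second solution differs from the true one by a nonzero integer vector $\Delta$ with entries at least $-1$ and with sum zero at every counter. Its entries then sum to zero. The number of such candidates with $j=\alpha m_0$ nonzero entries is at most $\binom{m_0}{j}3^j$. Indeed, the constant term of $(t^{-1}+t+t^2+\cdots)^j$ is at most the value of this series at $t=1/2$.

We may let each flow choose its counters with replacement, since there are no repetitions with probability bounded away from zero. Put $\chi(\omega)=m_1^{-1}\sum_{\mathsf c}\mathrm e^{\mathrm i\omega_{\mathsf c}}$, with $\omega$ uniform on the torus. Let $M=5j$ and $\lambda=M/m_1=7\alpha$. By Fourier inversion and Hölder's inequality, a given $\Delta$ sums to zero at every counter with probability at most

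$$
\mathbb E|\chi(\omega)|^{2M}=\sum_{n_1+\cdots+n_{m_1}=M}\Big(\frac{M!}{m_1^M\prod_{\mathsf c}n_{\mathsf c}!}\Big)^2\le \mathrm e^2M\Big(\frac{\lambda}{\mathrm e s}\Big)^{2M}I_0(2s)^{m_1}
$$

for every $s>0$, where $I_0(2s)=\sum_i s^{2i}/(i!)^2$.

For $\alpha\le5/28$, take $s=\sqrt\lambda$ and use $I_0(2s)\le\mathrm e^{s^2}$. The expected number of such vectors $\Delta$ is at most $5\mathrm e^2j\,(3\cdot7^5\mathrm e^{-4}\alpha^4)^j$. The base is below $0.94$ and tends to zero for fixed $j$, so the sum over these $j$ tends to zero.

For $\alpha\ge5/28$, take $s=\lambda$. The expected number is at most $5\mathrm e^2j\,\mathrm e^{m_0(A(\alpha)-D(\alpha))}$, where

$$
A(\alpha)=-\alpha\ln\alpha-(1-\alpha)\ln(1-\alpha)+\alpha\ln3,\qquad D(\alpha)=-\tfrac57\ln\big(\mathrm e^{-14\alpha}I_0(14\alpha)\big).
$$

The function $D$ is increasing, and $A$ increases up to its maximum $A(3/4)=\ln4$. Evaluation at the endpoints of six intervals gives the following bounds.

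| $14\alpha\in$ | $[2.5,4]$ | $[4,5]$ | $[5,6]$ | $[6,7]$ | $[7,8]$ | $[8,14]$ |
|---|---|---|---|---|---|---|
| $A\le$ | 0.913 | 1.045 | 1.154 | 1.243 | 1.311 | 1.3863 |
| $D\ge$ | 0.935 | 1.124 | 1.210 | 1.279 | 1.337 | 1.3870 |

Thus $A-D$ is bounded above by a negative constant, and the sum over these $j$ also tends to zero. ∎
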